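\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Cube}{\operatorname{Cube}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\oS}{\operatorname{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

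\title{The span-cubes adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raptis and Steimle proved that the span construction, from double $\infty$-categories to $\infty$-categories, is left adjoint to the functor of commutative squares. We prove a lax version of their theorem in all dimensions. For $n\geq1$ and $0\leq d\leq\infty$, the span construction from marked $n$-fold simplicial spaces to $(\infty,d)$-categories is left adjoint to a fully faithful functor of lax cubes. In particular, we obtain a universal property for the span $(\infty,2)$-category of an arbitrary double $\infty$-category. We also determine exactly when the $\Q$-construction of a bicomplete double $\infty$-category is the nerve of an $(\infty,2)$-category, and we compute its mapping categories in that case.
\end{abstract}
\maketitle

\section{Introduction}

A functor out of a span category combines a covariant and a contravariant functoriality with base-change formulas between them. Raptis and Steimle \cite[Theorem 1.1]{RS} made this precise by an adjunction. For a double $\infty$-category $\D$ and an $\infty$-category $\C$, functors $\Span(\D)\to\C$ correspond to maps from $\D$ to the double $\infty$-category $\Sq(\C)$ of commutative squares, with the horizontal direction reversed. They also showed that $\Sq$ is fully faithful.

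In this theorem, every square of $\D$ must give an invertible base-change map. In practice a base-change map is a $2$-morphism that is invertible only for some squares. Gaitsgory and Rozenblyum \cite[III.7, 2.1.3]{GR} proved a universal property that allows for this, for double $\infty$-categories of grids in an $\infty$-category with suitable pullbacks. The general relation between the two results is left open in \cite[Section 2.4]{RS}. Our first goal is a common generalization, with any number of directions, any categorical dimension, and no hypothesis on the input. Our second goal is to make the resulting $(\infty,2)$-categories explicit.

\medskip

Here is the construction for a double category\footnote{From now on, ``category'' means $(\infty,1)$-category and ``$d$-category'' means $(\infty,d)$-category.} $\D$. An edge of the $\Q$-construction $\Q(\D)$ is a span with one horizontal and one vertical leg, and a triangle is a diagram
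\[
\begin{tikzcd}[sep=tiny]
 && x_{02}\ar[ld]\ar[rd]\\
 & x_{01}\ar[ld]\ar[rd] && x_{12}\ar[ld]\ar[rd]\\
 x_0 && x_1 && x_2
\end{tikzcd}
\]
built on a square of $\D$. In $\Span(\D)$ every such triangle commutes. We read it instead as a $2$-morphism from the outer span to the composite of the two lower spans, and we invert this $2$-morphism if the square has been \emph{marked}.

The same recipe applies to an $n$-fold simplicial space $X$ with a collection of marked multisimplices. Let $\M_n$ be the category of these objects. Fix any subset of the $n$ directions and write $(-)\op$ for its reversal; for $n=2$ we always reverse the second direction. The $\Q$-construction of $X$ is the codiagonal of $X\op$. It is a simplicial space with distinguished \emph{thin} simplices, so it presents a $d$-category $\Span_d(X)$ for every $d$.

In the other direction, a $d$-category $\C$ has a marked $n$-fold simplicial space of \emph{lax cubes},
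\[
\Cube^+(\C)_{p_1,\dots,p_n}=\Hom_{\Cat_d}(\Delta^{p_1}\otimes\dots\otimes\Delta^{p_n},\C).
\]
Here $\Delta^p$ is the $p$-simplex with no thin non-degenerate face, $\otimes$ is the Gray tensor product, and a multisimplex is marked if its top cell is invertible. Precise definitions are given in Section~\ref{sec:models}.

\begin{theorem}[The span-cubes adjunction]\label{thm:main}
Let $n\geq1$ and $0\leq d\leq\infty$. The functor $\Span_d\colon\M_n\to\Cat_d$ is left adjoint to $\C\mapsto\Cube^+(\C)\op$. This right adjoint is fully faithful, and $\Span_d$ preserves finite products.
\end{theorem}

The theorem of Raptis and Steimle is contained in the case $n=2$, $d=1$ (Remark~\ref{rem:RS}).

An unmarked $n$-fold simplicial space $X$ has a natural marking $X^\natural$, which consists of the degenerate multisimplices and those of degree at least $2$ in some direction. It expresses that composition in each direction is to be respected. If $n=2$ and $T$ is a union of components of $X_{1,1}$ containing the degenerate squares, we write $(X,T)$ for $X^\natural$ with the squares of $T$ also marked. Put
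\[
\Cube(\C)_{p_1,\dots,p_n}=\Hom_{\Cat_d}([p_1]\otimes\dots\otimes[p_n],\C),
\]
where $[p]$ is the usual linearly ordered category. For $n=2$ this is the double category of lax squares.

\begin{corollary}\label{cor:main}
For every $n$-fold simplicial space $X$ and every $d$-category $\C$, there is a natural equivalence
\[
\Hom_{\Cat_d}(\Span_d(X^\natural),\C)\simeq\Hom(X,\Cube(\C)\op).
\]
If $n=2$, functors $\Span_d(X,T)\to\C$ correspond to those maps $X\to\Cube(\C)\op$ that send $T$ to squares whose $2$-morphism is invertible.
\end{corollary}

In general $\Span_d(X)$ is only generated by the $\Q$-construction. For double categories we determine when the $\Q$-construction is the whole nerve. Call a square \emph{cartesian} if it has the three unique lifting properties listed in Section~\ref{sec:universal}; pullback squares in $\Sq(\C)$ are the basic example.

\begin{theorem}\label{thm:nerve}
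Let $\D$ be a bicomplete double Segal space and $T$ as above. Then $\Q(\D,T)$ is the nerve of a $2$-category if and only if
\begin{enumerate}[label=(\alph*)]
\item every square in $T$ is cartesian, and
\item every pair of a vertical and a horizontal morphism with common target extends to a square in $T$.
\end{enumerate}
In this case the mapping category of $\Span_2(\D,T)$ from $x$ to $y$ is the category of spans
\[
(\D_{0,\bullet})_{/x}\times_{\D_{0,\bullet}}\D_{1,\bullet}\times_{\D_{0,\bullet}}\{y\},
\]
where the fibre products are formed along the top and the bottom side of a square. Its geometric realization is the mapping space from $x$ to $y$ in $\Span(\D)$.
\end{theorem}

When $T$ consists of all squares, this is the criterion of \cite[Corollary 3.2]{RS} for bicomplete $\D$. The last assertion computes the mapping spaces of $\Span(\D)$ in cases where $\Q(\D)$ is not a Segal space.

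\begin{remark}
The markings matter for full faithfulness. Every simplex of $\Q(X^\natural)$ of dimension greater than $n$ is thin, so $\Span_d(X^\natural)$ is an $n$-category, and the unmarked functor $\Cube$ cannot be fully faithful for $d>n$. For $d=2\leq n$ it is fully faithful by work of Abell\'an \cite{Abe} (for $n=2$) and Loubaton \cite{Lou2}. We neither use nor extend these two results.
\end{remark}

\subsection*{Relation to other work}
Theorem~\ref{thm:main} rests on a comparison between the diagonal and the Artin--Mazur codiagonal \cite{AM}, Theorem~\ref{thm:comparison} below. For $n=2$ and $d=0$, this comparison is the theorem of Cegarra--Remedios \cite{CR}; see also \cite{Stv}. For $n=2$ and $d=1$, it is due to Liu--Zheng \cite[Theorem 1.4.26]{LZ} for bisimplicial sets and to Raptis--Steimle \cite[Theorem 2.10]{RS} for bisimplicial spaces. We know of no earlier version for general input and $d\geq2$.

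We take two ideas from \cite{RS}: the inverse comparison map is constructed on the objects that corepresent the codiagonal, and full faithfulness comes from a simplicial homotopy. The computation in \cite{RS} uses that certain categories are posets, which fails in the lax setting. We replace it by a matching of simplices, a form of the Eilenberg--Zilber vector field of Romero--Sergeraert \cite{RoSe}, and show that the matching is compatible with thinness.

The left adjoint of the lax squares functor is studied by Loubaton and Ruit \cite{LR}; Corollary~\ref{cor:main} gives a model for it by spans. Theorem~\ref{thm:nerve} has a strict precursor in Weber's $2$-category of corners \cite{Web}, and a precursor for (co)spans in a single category in \cite[Section 8.1]{Ker}. The case in which every square is cartesian is treated by Juran \cite{Jur}. The universal properties in \cite{Mac,Ste,CLL} are of a different kind, as they concern freely added adjoints. The higher categories of iterated spans in \cite{GHS} are a different construction.

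\subsection*{Organization of the paper}
Section~\ref{sec:models} contains the definitions and reformulates the adjunction as Theorem~\ref{thm:comparison}. Section~\ref{sec:staircase} contains the combinatorial input. Theorems~\ref{thm:comparison} and~\ref{thm:main} are proved in Section~\ref{sec:proof}. In Section~\ref{sec:double} we prove Theorem~\ref{thm:nerve} and apply it to correspondences.

\subsection*{Notations and conventions}
``Unique'' means that the space of choices is contractible. We write $[a,b]=\{a,\dots,b\}$, and $\boxtimes$ for the external product of simplicial sets. In a bisimplicial space the first direction is vertical and the second is horizontal. A double Segal space $\D$ is \emph{bicomplete} if all $\D_{p,\bullet}$ and $\D_{\bullet,q}$ are complete Segal spaces, which we then regard as categories.

\section{Models of the lax diagonal}\label{sec:models}

\subsection{Marked multisimplicial spaces}
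For $p=(p_1,\dots,p_n)$, let $\Delta[p]=\Delta^{p_1}\boxtimes\dots\boxtimes\Delta^{p_n}$. A multisimplex is \emph{degenerate} if it is degenerate in at least one direction. A \emph{marking} of an $n$-fold simplicial space $X$ consists of a union of components of $X_p$ for each $p\neq0$, containing all degenerate multisimplices. The morphisms of $\M_n$ are the maps that preserve marked multisimplices.

Multisimplicial sets carry the minimal marking unless we say otherwise. For $p\neq0$, we obtain $\Delta[p]_t$ by also marking the top multisimplex. Let $\G_n\subset\M_n$ be the full subcategory on the objects $\Delta[p]$ and $\Delta[p]_t$. Then $\M_n$ is the reflective subcategory of those presheaves on $\G_n$ that send each $\Delta[p]\to\Delta[p]_t$ to a monomorphism. In particular $\M_n$ is presentable and $\G_n$ is dense in it.

Colimits in $\M_n$ are formed on underlying objects and carry the marking generated by the images. A multisimplex of a product is marked if both of its projections are. Hence the product preserves colimits in each variable.

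For $n=1$ we say \emph{stratified} and \emph{thin} instead of marked. We recall the following stratified sets.
\begin{itemize}
\item In $\Delta^l[k]$, the thin non-degenerate simplices of $\Delta^k$ are those containing $\{l-1,l,l+1\}\cap[k]$. The horn $\Lambda^l[k]\subset\Delta^l[k]$ has the induced stratification.
\item In $\Delta^l[k]'$ the faces $d_{l\pm1}$ are also thin, and in $\Delta^l[k]''$ so is $d_l$.
\item In $\Delta^k_\sharp$ all simplices of positive dimension are thin. In $\Delta^3_{\mathrm{eq}}$ the same holds with the exception of the edges $01,12,23,03$.
\end{itemize}
Let $\Sigma_d$ consist of the following maps:
\begin{align*}
&\text{horn extensions} && \Lambda^l[k]\to\Delta^l[k] && (k\geq1,\ 0\leq l\leq k),\\
&\text{thinness extensions} && \Delta^l[k]'\to\Delta^l[k]'' && (k\geq2,\ 0\leq l\leq k),\\
&\text{triviality extensions} && \Delta^k\to\Delta^k_t && (k>d),\\
&\text{saturation extensions} && \Delta^m*\Delta^3_{\mathrm{eq}}\to\Delta^m*\Delta^3_\sharp && (m\geq-1).
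\end{align*}
Here a simplex of a join is thin if one of its two parts is. The first two kinds of maps are called \emph{inner} if $0<l<k$.

By Verity \cite{Ver} and Ozornova--Rovelli \cite[Theorem A]{OR}, stratified sets carry a cartesian combinatorial model structure whose cofibrations are the monomorphisms. Its fibrant objects, and the fibrations between them, are characterized by the right lifting property against $\Sigma_d$. We let $\Cat_d$ be its underlying category. This is the category of $d$-categories, by \cite{GHL} for $d=2$ and by \cite{Lou1} in general. A triangle represents a $2$-morphism from its edge $02$ to the composite of its edges $01$ and $12$.

\subsection{The diagonal and the codiagonal}
A \emph{colouring} of $[r]$ is a sequence $c=(0=c_0\leq c_1\leq\dots\leq c_n=r)$. The $i$-th step, from $i-1$ to $i$, has \emph{colour} $j$ if $c_{j-1}<i\leq c_j$. A colouring determines a multisimplex
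\[
\iota_c=([c_0,c_1],\dots,[c_{n-1},c_n])\quad\text{of}\quad B[r]:=\Delta[r,\dots,r].
\]
The \emph{staircase} $A[r]\subset B[r]$ is the subobject generated by the $\iota_c$. It consists of the multisimplices $(\alpha_1,\dots,\alpha_n)$ with $\max\alpha_j\leq\min\alpha_{j+1}$ for all $j<n$. For $n=2$ it is the arrow double category of $[r]$ from \cite{RS}.

For $r\geq1$ we obtain $A[r]_t$ and $B[r]_t$ by marking all the $\iota_c$. A non-injective map out of $[r]$ makes every $\iota_c$ degenerate, so $A$ and $B$ are functors $\G_1\to\M_n$. They corepresent the \emph{diagonal} and the \emph{codiagonal}
\[
\delta,\oS\colon\M_n\to\M_1,\qquad \delta(X)_r=\Hom(B[r],X),\qquad \oS(X)_r=\Hom(A[r],X).
\]
Both functors have left adjoints, which extend $B$ and $A$. Restriction gives a natural map $w\colon\delta\to\oS$. The \emph{components} of a simplex $x$ of $\delta(X)$ or $\oS(X)$ are the multisimplices $x_c=x(\iota_c)$. Thus a simplex is thin precisely when all of its components are marked.

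If $X$ is $\Delta[p]$ with any marking, then $w$ is an isomorphism. Indeed, the vertices of $A[r]$ with a given $j$-th coordinate are connected by edges in the other directions, so a map $A[r]\to\Delta[p]$ is the same as a tuple of monotone maps $[r]\to[p_j]$. The underlying simplicial set of $\delta(X)=\oS(X)$ is therefore the nerve of $[p_1]\times\dots\times[p_n]$. The rule for thinness is the one that defines Verity's Gray tensor product \cite{Ver,ORV}, so
\begin{equation}\label{eq:gray}
\oS(\Delta[p])=\Delta^{p_1}\otimes\dots\otimes\Delta^{p_n},\qquad
\oS(\Delta[p]^\natural)=[p_1]\otimes\dots\otimes[p_n].
\end{equation}
Here $[q]$ is $\Delta^q$ with all simplices of dimension at least $2$ thin. Compared with $\oS(\Delta[p])$, the stratified set $\oS(\Delta[p]_t)$ has one more thin simplex: the maximal chain that runs through the directions $1,\dots,n$ in this order. This is the top cell mentioned in the introduction.

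\subsection{The lax diagonal category}
For $\C\in\Cat_d$, let $\Cube^+(\C)$ be the presheaf $\Hom_{\Cat_d}(\oS(-),\C)$ on $\G_n$. An inclusion $K\to K'$ that only adds thin simplices is an epimorphism in $\Cat_d$, since $K'\cup_KK'=K'$ is a homotopy pushout. Hence $\Cube^+(\C)$ lies in $\M_n$, and we obtain an adjunction
\[
\Diag_d\colon\M_n\rightleftarrows\Cat_d\colon\Cube^+ .
\]
The \emph{lax diagonal} $\Diag_d$ is the left Kan extension of $\oS|_{\G_n}=\delta|_{\G_n}$. For $n=1$ we denote this adjunction by $R\dashv N$ and speak of \emph{realization} and \emph{nerve}.

If $X\in\M_n$ is discrete, let $\delta^-(X)$ be the colimit of $\delta$ over $(\G_n)_{/X}$, formed in stratified sets. Its underlying simplicial set is the diagonal of $X$. Its thin simplices are the images of those of $\delta(\Delta[q])$ and $\delta(\Delta[q]_t)$ under maps $\Delta[q]\to X$ and $\Delta[q]_t\to X$.

\begin{lemma}\label{lem:discrete}
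For discrete $X$, the canonical map $\Diag_d(X)\to\delta^-(X)$ is an equivalence in $\Cat_d$. In particular, $R(K)\simeq K$ for every stratified set $K$.
\end{lemma}

\begin{proof}
The claim holds on $\G_n$. The object $X$ is a sequential union of pushouts of coproducts of the inclusions $\partial\Delta[p]\to\Delta[p]$ and $\Delta[p]\to\Delta[p]_t$. These colimits are also colimits in $\M_n$. The functor $\delta^-$ preserves colimits and monomorphisms, so it sends them to homotopy colimits. The claim follows by induction on skeleta.
\end{proof}

\begin{lemma}\label{lem:nerve}
The functor $R$ preserves finite products. The functor $N$ is fully faithful, and its essential image consists of the $\Sigma_d$-local objects of $\M_1$.
\end{lemma}

\begin{proof}
Both $R(Y\times Y')$ and $R(Y)\times R(Y')$ preserve colimits in each variable. They agree on stratified sets by Lemma~\ref{lem:discrete}, because the model structure is cartesian and all objects are cofibrant. This proves the first claim.

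Let $Y$ be $\Sigma_d$-local. Choose a Reedy fibrant bisimplicial set representing it, and let $Y^{(k)}$ be the stratified set formed by the $k$-simplices of the spaces $Y_r$. Then $Y=\operatorname{colim}_kY^{(k)}$ in $\M_1$. By locality, $Y^{(0)}$ has the lifting property against $\Sigma_d$, so it is fibrant. By Reedy fibrancy, the vertex maps $Y^{(k)}\to Y^{(0)}$ are trivial fibrations. Their sections $Y^{(0)}\to Y^{(k)}$ are trivial cofibrations between fibrant objects, hence retracts of relative $\Sigma_d$-cell complexes. It follows that $Y^{(0)}\to Y$ is a $\Sigma_d$-local equivalence in $\M_1$.

For fibrant $Z$, the nerve $N(Z)$ is local, since $R$ inverts $\Sigma_d$. It has the Reedy fibrant model $N(Z)_r=\Hom(\Delta^r\times\Delta^\bullet_\sharp,Z)$, for which $N(Z)^{(0)}=Z$. So the unit $Z\to N(Z)$ is a local equivalence and is inverted by $R$. By the triangle identity, the counit at $Z$ is an equivalence. Finally, a local $Y$ and $N(Y^{(0)})$ are both localizations of $Y^{(0)}$, so they are equivalent.
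\end{proof}

\subsection{Reformulation of Theorem~\ref{thm:main}}
Following the terminology of \cite{RS}, we define the \emph{step category}, the \emph{$\Q$-construction} and the \emph{span category} of $X\in\M_n$ by
\[
\Step_d(X)=R\oS(X),\qquad \Q(X)=\oS(X\op),\qquad \Span_d(X)=R\Q(X).
\]
Since $\Diag_d$ is a left Kan extension, the identity on $\G_n$ extends to natural maps from $\Diag_d$ to $R\delta$ and to $R\oS$, compatibly with $w$. The adjunction in Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:comparison}
For every $X\in\M_n$, both maps
\[
\Diag_d(X)\longrightarrow R\delta(X)\xrightarrow{\ R(w)\ }\Step_d(X)
\]
are equivalences.
\end{theorem}

\section{Analysis of the staircase}\label{sec:staircase}

\subsection{A matching of chains}
Equip $\Delta[p]$ with an arbitrary marking. The non-degenerate simplices of $\oS(\Delta[p])$ are the \emph{chains} $x=(x^0<\dots<x^k)$ in $[p_1]\times\dots\times[p_n]$. Let $J_i$ be the set of coordinates in which $x^{i-1}$ and $x^i$ differ. The component $x_c$ is non-degenerate if and only if, for each $i$, the colour of the $i$-th step lies in $J_i$.

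A vertex $x^l$ with $0<l<k$ is a \emph{bend} if $\max J_{l+1}<\min J_l$. Colours increase weakly along a chain, so all components of a chain with a bend are degenerate. Such a chain is therefore thin.

A chain is \emph{ordered} if $J_i=\{j_i\}$ with $j_1\leq\dots\leq j_k$. It then has exactly one non-degenerate component, namely the multisimplex spanned by its $n$ projections.

If $x$ is not ordered, its \emph{index} is the largest $m$ such that $(x^0,\dots,x^m)$ is ordered. We call $x$ \emph{upper} if $x^m$ is a bend, and \emph{lower} otherwise. For a lower chain, $J_{m+1}$ has at least two elements, and $j:=\max J_{m+1}$ satisfies $j\geq j_m$ if $m>0$. Let $x^+$ be the chain obtained by inserting, after $x^m$, the vertex that agrees with $x^{m+1}$ in coordinate $j$ and with $x^m$ in all others. Then $x^+$ is upper of index $m+1$ and has the same projections as $x$. The map $x\mapsto x^+$ is a bijection from lower to upper chains. Its inverse deletes the vertex at the index.

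\begin{lemma}\label{lem:matching}
Let $K\subset L\subset\oS(\Delta[p])$ be stratified subsets, where $L$ has the induced stratification. Assume that
\begin{enumerate}[label=(\roman*)]
\item $K$ and $L$ are closed under $x\mapsto x^+$;
\item every ordered chain of $L$ lies in $K$, and is thin in $K$ if it is thin in $L$;
\item every chain of $K$ with a bend is thin in $K$.
\end{enumerate}
Then $K\to L$ is a finite composite of pushouts of inner horn and inner thinness extensions.
\end{lemma}

\begin{proof}
For distinct vertices, write $u\prec v$ if $v$ is larger in the last coordinate in which they differ. This total order refines the product order. List the upper chains of $L$ by increasing dimension. Within one dimension, let $\tau'$ precede $\tau$ if the vertex of $\tau'$ is $\prec$-larger at the first position where they differ.

Let $\tau=(x^0,\dots,x^{k+1})$ be an upper chain of index $l$, and let $\sigma=d_l\tau$, so that $\sigma^+=\tau$.

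\smallskip
\emph{Claim 1. If $a\neq l$ and $d_a\tau$ is lower, then $\tau'=(d_a\tau)^+$ precedes $\tau$.}

Write $\tau'=(y^0,\dots,y^{k+1})$. The case $a>l+1$ does not occur, because $d_a\tau$ then begins with $x^0,\dots,x^{l+1}$ and is upper.

If $a=l+1$, then $d_a\tau$ has index at least $l$. So $\tau'$ begins with $x^0,\dots,x^l$ and is ordered at least up to position $l+1$. Thus $y^{l+1}$ exceeds $x^l$ in a coordinate $\geq j_l$, whereas $x^{l+1}$ differs from $x^l$ only in coordinates $<j_l$. Hence $x^{l+1}\prec y^{l+1}$.

If $a<l$, then the new vertex of $\tau'$ is inserted at a position $\geq a$, so $y^i=x^i$ for $i<a$. If this position is greater than $a$, then $y^a=x^{a+1}\succ x^a$. If it equals $a$, then $a\geq1$ and $j_a<j_{a+1}$. In that case $y^a$ and $x^a$ arise from $x^{a-1}$ by increasing coordinate $j_{a+1}$ and coordinate $j_a$, respectively, so again $y^a\succ x^a$.

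\smallskip
\emph{Claim 2. If $\sigma$ is thin in $L$, then so are $d_{l-1}\tau$ and $d_{l+1}\tau$.}

We show that each non-degenerate component of these faces equals the component of $\sigma$ for the same colouring $c$.

The $l$-th step of $d_{l-1}\tau$ changes only coordinates $<j_l$. So a non-degenerate component requires $c_{j_l-1}\geq l$. The chains $d_{l-1}\tau$ and $\sigma$ differ only at position $l-1$, and only in coordinate $j_l$. The component does not involve this entry.

The $l$-th step of $d_{l+1}\tau$ changes only coordinate $j_l$. So a non-degenerate component requires $c_{j_l-1}\leq l-1$. The chains $d_{l+1}\tau$ and $\sigma$ differ only at position $l$, and only in coordinates $<j_l$. Again the component does not involve these entries.

\smallskip
Now go through the list. At each stage we adjoin the pair $(\sigma,\tau)$ to $K$, with the thinness that it has in $L$. By (i), (ii), Claim 1 and the ordering by dimension, all proper faces of $\tau$ other than $\sigma$ are already present, with the thinness that they have in $L$. Those containing $x^{l-1},x^l,x^{l+1}$ have a bend and are thin.

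If $\tau\notin K$, then $\sigma\notin K$ by (i), and we adjoin both by a pushout along $\Lambda^l[k+1]\to\Delta^l[k+1]$. If $\tau\in K$, then both are present and $\tau$ is thin by (iii). In either case, if $\sigma$ is thin in $L$, Claim 2 lets us make it thin by a pushout along $\Delta^l[k+1]'\to\Delta^l[k+1]''$. At the end of the list we have reached $L$.
\end{proof}

\subsection{The lax diagonal of the staircase}
Put $E[r]=\oS(A[r])$ and $E[r]_t=\oS(A[r]_t)$. A chain of $\oS(B[r])$ lies in $E[r]$ if and only if all of its components lie in $A[r]$. This means that each of its vertices is a weakly increasing tuple. So the underlying simplicial set of $E[r]$ is the nerve of the poset
\[
\{(v_1\leq\dots\leq v_n)\}\subset[r]^n .
\]
It is closed under $x\mapsto x^+$. Indeed, the vertex inserted between $u<v$ has the form $(u_1,\dots,u_{j-1},v_j,\dots,v_n)$, and $u_{j-1}\leq u_j\leq v_j$.

\begin{corollary}\label{cor:staircase}
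The map $\Diag_d(X)\to R\oS(X)$ is an equivalence if $X$ is $A[r]$ or $A[r]_t$. The map $\Diag_d(X)\to R\delta(X)$ is an equivalence if $X$ is $B[r]$ or $B[r]_t$.
\end{corollary}

\begin{proof}
In all four cases Lemma~\ref{lem:discrete} identifies the map with the inclusion of $K=\delta^-(X)$ into $L=\oS(X)$. We check the hypotheses of Lemma~\ref{lem:matching}.

A chain lies in $K$ if and only if its projections span a multisimplex of $X$. Hence $K$ is closed under $x\mapsto x^+$, and we have just seen that $L$ is. A chain of $K$ with a bend is already thin in $\delta(\Delta[q])$, where $\Delta[q]\to X$ is the multisimplex that it spans. This gives (i) and (iii).

An ordered chain of $L$ spans one of its own components, so it lies in $K$. If it is thin in $L$, this component is marked, and the chain is the image of a thin simplex of $\delta(\Delta[q]_t)$. This gives (ii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:comparison} and~\ref{thm:main}}\label{sec:proof}

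\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $\Phi$ be either $\delta$ or $\oS$. It suffices to show that $\gamma\colon\Diag_d\to R\Phi$ is an equivalence. Let $\Phi_!$ be the left adjoint of $\Phi$, with unit $\eta$ and counit $\varepsilon$.

By Corollary~\ref{cor:staircase}, $\gamma_{\Phi_!Y}$ is an equivalence for $Y\in\G_1$. The functor $R$ is left Kan extended from $\G_1$. So $\gamma_{\Phi_!}^{-1}\circ R\eta$ extends from $\G_1$ to a natural transformation
\[
\rho\colon R\to\Diag_d\circ\,\Phi_!\qquad\text{with}\qquad\gamma_{\Phi_!}\circ\rho\simeq R\eta
\]
on all of $\M_1$. Define a natural transformation $s\colon R\Phi\to\Diag_d$ by
\[
s_X\colon R\Phi X\xrightarrow{\ \rho_{\Phi X}\ }\Diag_d(\Phi_!\Phi X)\xrightarrow{\ \Diag_d(\varepsilon_X)\ }\Diag_d(X).
\]
Naturality of $\gamma$ and the triangle identity give
\[
\gamma_X\circ s_X\simeq R\Phi(\varepsilon_X)\circ\gamma_{\Phi_!\Phi X}\circ\rho_{\Phi X}\simeq R(\Phi\varepsilon_X\circ\eta_{\Phi X})\simeq\id .
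\]
On $\G_n$ the map $\gamma$ is an equivalence by construction, hence so are $s$ and $s\circ\gamma$. But $s\circ\gamma$ is an endomorphism of the colimit-preserving functor $\Diag_d$, and $\G_n$ generates $\M_n$ under colimits. So $s\circ\gamma$ is an equivalence everywhere. Thus $\gamma$ has both a left and a right inverse.
\end{proof}

\subsection{Full faithfulness}

\begin{proposition}\label{prop:ff}
The counit $\Diag_d\Cube^+(\C)\to\C$ is an equivalence for every $\C\in\Cat_d$.
\end{proposition}

\begin{proof}
Let $Y=\oS(\Cube^+(\C))$. By adjunction and Corollary~\ref{cor:staircase}, we have $Y_r\simeq\Hom(E[r],\C)$, and a simplex is thin if and only if it extends over $E[r]_t$. The unit $\Delta^r\to E[r]$ is the diagonal $u(i)=(i,\dots,i)$. By the construction of $s$, the composite of $s\colon RY\to\Diag_d\Cube^+(\C)$ with the counit is adjoint to $u^*\colon Y\to N\C$. In view of Theorem~\ref{thm:comparison} and Lemma~\ref{lem:nerve}, it is enough to prove that $R(u^*)$ is an equivalence.

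The first projection $\pi$ defines stratified maps $E[r]\to\Delta^r$ and $E[r]_t\to\Delta^r_t$. To see this, consider the component of a thin simplex in which all steps have colour $1$. We have $\pi u=\id$, so $u^*\pi^*=\id$. We will construct a homotopy $Y\times\Delta^1_t\to Y$ from $\pi^*u^*$ to the identity. This suffices, because $R$ preserves products and $R(\Delta^1_t)$ is terminal.

Let $E^-[r]\subset E[r]$ have the same underlying simplicial set, but let only the degenerate simplices and the chains with a bend be thin. For each colouring $c$, let $z_c$ be the ordered chain that spans $\iota_c$. Explicitly, the $j$-th coordinate of its $i$-th vertex is the element of $[c_{j-1},c_j]$ closest to $i$. We obtain $E^-[r]_t$ from $E^-[r]$ by making all the $z_c$ thin. By Lemma~\ref{lem:matching}, the inclusions $E^-[r]\to E[r]$ and $E^-[r]_t\to E[r]_t$ are equivalences in $\Cat_d$. The objects $E^-[r]$ form a cosimplicial subobject of $E[\bullet]$.

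For a monotone map $\alpha\colon[r]\to[1]$, define a monotone self-map of the poset $\{(v_1\leq\dots\leq v_n)\}$ by
\[
H_\alpha(v)_j=\begin{cases}v_j&\text{if }\alpha(v_j)=1,\\ v_1&\text{if }\alpha(v_j)=0.\end{cases}
\]
It equals $u\pi$ for $\alpha\equiv0$ and the identity for $\alpha\equiv1$. For $\theta\colon[r']\to[r]$ we have $H_\alpha\circ E[\theta]=E[\theta]\circ H_{\alpha\theta}$. Therefore $(\sigma,\alpha)\mapsto\sigma\circ H_\alpha$ is the desired homotopy, once we have checked the following two assertions.

\smallskip
(1) \emph{$H_\alpha$ is a stratified map $E^-[r]\to E^-[r]$.}

Let $v'<v<v''$ be consecutive vertices of a chain, with a bend at $v$. There is $j\geq2$ such that $v',v$ agree in the coordinates $<j$ and $v,v''$ agree in the coordinates $\geq j$. Let $j'$ be the least index with $\alpha(v_{j'})=1$, or $n+1$ if there is none, and put $e=\max(j,j')$. Then $H_\alpha(v')$ and $H_\alpha(v)$ agree in the coordinates $<e$, while $H_\alpha(v)$ and $H_\alpha(v'')$ agree in the coordinates $\geq e$. So the image of the chain is degenerate or has a bend.

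\smallskip
(2) \emph{$H_\alpha$ is a stratified map $E^-[r]_t\to E[r]_t$.}

We must show that $y=H_\alpha(z_c)$ is thin in $E[r]_t$. Let $b\geq-1$ be such that $\alpha^{-1}(0)=[0,b]$. If $b<c_1$, then $y=z_c$. If $b>c_1$, then $H_\alpha$ collapses step $c_1+1$ of $z_c$, so $y$ is degenerate.

Suppose that $b=c_1$. Let $e$ be the colour of step $b+1$, or $e=n$ if $b=r$. Then
\[
y^i_j=\min(i,b)\ \ (j<e),\qquad y^i_e=\min(i,c_e),\qquad y^i_j=(z_c)^i_j\ \ (j>e).
\]
A component $y_{c'}$ can be non-degenerate only if $c'_j\leq b$ for $j<e$ and $c'_j=c_j$ for $j\geq e$. In that case the formulas give $y_{c'}=\iota_{c'}$, which is marked. Hence $y$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:comparison} gives $\Span_d(X)\simeq\Diag_d(X\op)$, which proves the adjunction. The right adjoint is fully faithful by Proposition~\ref{prop:ff}. Finite products are preserved by $(-)\op$, by the right adjoint $\oS$, and by $R$.
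\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The functor $X\mapsto X^\natural$ preserves colimits and commutes with $(-)\op$. So $X\mapsto\Diag_d(X^\natural)$ has a right adjoint, whose value at $\C$ has $p$-simplices $\Hom(\Diag_d(\Delta[p]^\natural),\C)$. By Theorem~\ref{thm:comparison} and \eqref{eq:gray}, this value is $\Cube(\C)$. This proves the first claim. A map $X^\natural\to\Cube^+(\C)\op$ extends over $(X,T)$ precisely when it sends $T$ to marked squares, which proves the second.
\end{proof}

\begin{remark}\label{rem:RS}
Let $n=2$ and $d=1$. Then $\Span_1(X^\natural)$ and $\Span_1(X,T)$ are both the span category $\Span(X)$ of \cite{RS}. The bisimplicial space underlying $\Cube^+(\C)$ is $\Cube(\C)=\Sq(\C)$. Its marked bisimplices are the degenerate edges and all bisimplices of total degree at least $2$, so every map $\Sq(\C)\to\Sq(\C')$ preserves them. We recover both assertions of \cite[Theorem 1.1]{RS}.
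\end{remark}

\begin{remark}
Both functors in Theorem~\ref{thm:main} preserve finite products. They therefore induce an adjunction between commutative monoids in $\M_n$ and symmetric monoidal $d$-categories.
\end{remark}

\section{Double categories with cartesian squares}\label{sec:double}

In this section $n=d=2$ and $\D$ is a bicomplete double Segal space. We work with $\oS$ and pass to $\Q$ at the end.

\subsection{Universal squares}\label{sec:universal}
For $p,q\geq1$ put
\[
\Gamma[p,q]=(\Lambda^p_p\boxtimes\Delta^q)\cup(\Delta^p\boxtimes\Lambda^q_0)\subset\Delta[p,q],
\]
where $\Lambda^1_1=\{1\}$ and $\Lambda^1_0=\{0\}$. A map $\Gamma[1,1]\to\D$ is a \emph{corner}: it prescribes the left and the bottom side of a square. For $(p,q)\neq(1,1)$, the object $\Gamma[p,q]$ contains the square $\{p-1,p\}\times\{0,1\}$. We call a square $s$ of $\D$ \emph{$(p,q)$-universal} if every map $\Gamma[p,q]\to\D$ that takes this square to $s$ extends uniquely to $\Delta[p,q]$.

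A square is \emph{universal} if it is $(1,2)$-, $(2,1)$- and $(2,2)$-universal. A square of $\D$ is \emph{cartesian} if it is universal in $\D\op$.

Being $(1,2)$-universal means being a cocartesian morphism for the bottom-side functor $\D_{1,\bullet}\to\D_{0,\bullet}$. Being $(2,1)$-universal means being a cartesian morphism for the left-side functor $\D_{\bullet,1}\to\D_{\bullet,0}$.

\begin{lemma}\label{lem:universal}
A universal square is $(p,q)$-universal for all $(p,q)\neq(1,1)$.
\end{lemma}

\begin{proof}
A square $s$ is $(p,2)$-universal if and only if every morphism of $\D_{p,\bullet}$ with lowest square $s$ is cocartesian for the restriction functor
\[
\D_{p,\bullet}\to\Hom(\Lambda^p_p\boxtimes\Delta^\bullet,\D).
\]
Cocartesian morphisms have the unique lifting property for all horns $\Lambda^q_0$ with $q\geq2$; see \cite[Section 2.4.1]{HTT}. So $(p,2)$-universality implies $(p,q)$-universality for $q\geq2$. In the same way, $(2,q)$-universality implies $(p,q)$-universality for $p\geq2$.
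\end{proof}

\subsection{The codiagonal as a nerve}

\begin{proposition}\label{prop:local}
The stratified space $Y=\oS(\D,T)$ is a nerve if and only if every square in $T$ is universal and every corner extends to a square in $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nerve} we must decide when $Y$ is $\Sigma_2$-local. An edge of $Y$ is thin if and only if its two arrows are equivalences. A triangle is thin if and only if its square lies in $T$. All higher simplices are thin, so the triviality extensions impose no condition.

We write non-degenerate bisimplices of $A[k]$ as pairs $(I,J)$ of non-empty subsets of $[k]$ with $\max I\leq\min J$, and put $\iota_l=([0,l],[l,k])$. On underlying objects, the left adjoint of $\oS$ is $K\mapsto((p,q)\mapsto K_{p+q+1})$, since this functor preserves colimits and sends $\Delta^k$ to $A[k]$.

\smallskip
\emph{Step 1: Inner horns.} Let $0<l<k$. The left adjoint sends $\Lambda^k_l$ to the subobject $A'\subset A[k]$ of those $(I,J)$ for which $I\cup J$ does not contain $[k]\setminus\{l\}$. Its intersection with $\iota_l$ is $\Gamma[l,k-l]$.

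A bisimplex outside $A'\cup\iota_l$ satisfies either $\min J<l$ or $\max I>l$. In the first case $k\in J$, so $l$ is an inner element of $J\cup\{l\}$. These bisimplices come in pairs $(I,J\setminus\{l\})$ and $(I,J\cup\{l\})$. In order of dimension, each pair is attached by a pushout along a map
\[
(\partial\Delta^a\boxtimes\Delta^b)\cup(\Delta^a\boxtimes\Lambda^b_i)\to\Delta[a,b],\qquad0<i<b .
\]
The second case is symmetric. A double Segal space is local for all these maps. So the space of fillers of a horn $\Lambda^k_l\to Y$ is the space of fillers of its restriction $\Gamma[l,k-l]\to\D$.

Every map $\Gamma[l,k-l]\to\D$ is such a restriction, because $(i,j)\mapsto(\min(i,l),\max(j,l))$ retracts $A'$ onto $\Gamma[l,k-l]$. The square of the triangle $\{l-1,l,l+1\}$ is the distinguished square $\{l-1,l\}\times\{l,l+1\}$. By Lemma~\ref{lem:universal}, $Y$ is therefore local for the inner horn extensions if and only if all squares in $T$ are universal and each corner extends \emph{uniquely} to a square in $T$. This proves necessity.

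Now assume the two conditions of the proposition. The space of cocartesian morphisms of $\D_{1,\bullet}$ extending a given corner is empty or contractible. The extensions in $T$ form a non-empty union of its components. Hence they are unique, and $Y$ is local for the inner horn extensions. We also see that $T$ is exactly the class of cocartesian morphisms for $\D_{1,\bullet}\to\D_{0,\bullet}$. Likewise, it is exactly the class of cartesian morphisms for $\D_{\bullet,1}\to\D_{\bullet,0}$.

Exchanging the two directions of $\D$ and reversing both preserves the hypotheses and replaces $Y$ by its opposite. We use this symmetry below.

\smallskip
\emph{Step 2: Outer horns.} Call a map a \emph{$Y$-equivalence} if $Y$ is local for it. By completeness, the space of thin edges is equivalent to $Y_0$. So both inclusions $\Delta^0\to\Delta^1_t$ are $Y$-equivalences.

Let $F_0,F_1\subset\Delta^0[k]$ be the faces opposite to $0$ and to $1$. We obtain $\Delta^0[k]$ from $F_0$ by attaching the thin edge $01$ and then, in order of dimension, the simplices $\{0,1\}\cup I$ for $\emptyset\neq I\subset[2,k]$. The latter are attached along the inner horns $\Lambda^1[|I|+1]$. So $F_0\to\Delta^0[k]$ is a $Y$-equivalence. Hence so is its retraction $\Delta^0[k]\to\Delta^{k-1}$ that identifies $0$ and $1$, and so is the other section $F_1\to\Delta^0[k]$. In particular:
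\begin{equation}\label{eq:star}
\text{every map $\Delta^0[k]\to Y$ is degenerate along $01$, so its faces $d_0$ and $d_1$ are equivalent.}
\end{equation}

We obtain $\Lambda^0[k]$ from $F_1$ by attaching the simplices $\{0,1\}\cup I$ for $I\subsetneq[2,k]$ along outer horns $\Lambda^0[m]$ with $m<k$. By induction on $k$ and two-out-of-three, $\Lambda^0[k]\to\Delta^0[k]$ is a $Y$-equivalence. The horns $\Lambda^k[k]$ follow by symmetry.

\smallskip
\emph{Step 3: Thinness.} The cases $l=0$ and $(k,l)=(2,1)$ follow from \eqref{eq:star}, and $l=k$ follows by symmetry. There is nothing to prove for $k\geq4$. By symmetry, only $(k,l)=(3,1)$ remains.

In this case the squares $\{0,1\}\times\{1,2\}$, $\{0,1\}\times\{1,3\}$ and $\{1,2\}\times\{2,3\}$ lie in $T$. By cancellation of cocartesian morphisms, $\{0,1\}\times\{2,3\}$ lies in $T$. By composition of cartesian morphisms, so does $\{0,2\}\times\{2,3\}$. This says that the face $d_1$ is thin.

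\smallskip
\emph{Step 4: Saturation.} Consider a map $\Delta^3_{\mathrm{eq}}\to Y$. The square $\{0,1\}\times\{1,3\}$ is cocartesian and its bottom side is an equivalence. So it is invertible in $\D_{1,\bullet}$, and its top side $(0,1)\to(0,3)$ is an equivalence. The arrow $(0,0)\to(0,2)$ is also an equivalence. By two-out-of-six, all arrows in row $0$ are equivalences. By symmetry, so are all arrows in column $3$.

By completeness of $\D_{1,\bullet}$, the left and right sides of $\{0,1\}\times\{1,3\}$ lie in the same component of $\D_{1,0}$. Hence $(0,1)\to(1,1)$ is an equivalence. Thus the edges $01$ and $03$ are thin. The edge $23$ is thin by symmetry, and $12$ is thin by \eqref{eq:star}.

Since all simplices of dimension at least $3$ are thin, it remains to treat $\Delta^0*\Delta^3_{\mathrm{eq}}$. Number its vertices $0,\dots,4$. By the previous paragraphs and \eqref{eq:star}, the face $1234$ is constant. The squares $\{0,1\}\times\{i,j\}$ with $1\leq i<j$ therefore form a string of three morphisms in $\D_{1,\bullet}$ lying over identities. The triangle $0ij$ is thin if and only if the corresponding morphism is cocartesian, that is, invertible. The triangles $013$ and $024$ are thin, so two-out-of-six finishes the proof.
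\end{proof}

We use the following description of mapping categories; see \cite[Section 2]{GHL} and \cite[Section 4.6.8]{Ker}. Let $Z$ be a fibrant stratified set for $d=2$, with vertices $x$ and $y$. The $(k+1)$-simplices of $Z$ with initial vertex $x$ and opposite face constant at $y$ are the $k$-simplices of a quasi-category. With our convention on $2$-morphisms, this quasi-category models the opposite of the mapping category from $x$ to $y$.

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
The criterion is Proposition~\ref{prop:local} applied to $\D\op$.

To compute mapping categories, suppose first that $Y=\oS(\D,T)$ is a nerve. Let $P_k$ be the fibre of $Y_{k+1}\to Y_0\times Y_k$ over $x$ and the constant simplex at $y$. Let $A'\subset A[k+1]$ be the union of $\iota_0$, $\iota_1$ and the staircase on $[1,k+1]$. The bisimplices outside $A'$ are the $(I,J)$ with $0\in I$ and $\max I\geq2$. They are attached in pairs $(I\setminus\{1\},J)$, $(I\cup\{1\},J)$ along inner horns, as in Step 1 above. So a point of $P_k$ consists of a string $x\to m_0\to\dots\to m_k$ in $\D_{0,\bullet}$ together with a $k$-simplex of $\D_{1,\bullet}$ whose top is $m_\bullet$ and whose bottom is constant at $y$. That is,
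\[
P\simeq(\D_{0,\bullet})_{x/}\times_{\D_{0,\bullet}}\D_{1,\bullet}\times_{\D_{0,\bullet}}\{y\}.
\]
Choose a Reedy fibrant model of $Y$. Then $P$ is a Reedy fibrant complete Segal space, so by \cite{JT} it is modelled by the quasi-category $P^{(0)}$. This is the quasi-category described before the proof, for $Z=Y^{(0)}$. Hence the mapping category of $\Step_2(\D,T)$ is the opposite of $P$. Replacing $\D$ by $\D\op$ gives the formula in the theorem.

Finally, $\Span(\D)=\Span_1(\D,T)$ is the image of $\Span_2(\D,T)$ under the left adjoint of $\Cat_1\subset\Cat_2$. This functor replaces each mapping category by its geometric realization.
\end{proof}

\subsection{Comparison with categories of correspondences}
Let $\C$ be a category with wide subcategories $V$, $H$ and $\Adm\subset V\cap H$. Assume that pullbacks of morphisms in $V$ along morphisms in $H$ exist, and that $V$ and $H$ are stable under these base changes. Assume also that $\Adm$ is stable under base change along $V$ and along $H$, and that $g,gf\in\Adm$ implies $f\in\Adm$.

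The \emph{defect} of a commutative square is the map from its initial vertex to the pullback. Let $\D\subset\Sq(\C)$ consist of the grids with vertical morphisms in $V$, horizontal morphisms in $H$, and defects in $\Adm$. The defect of a composite of two squares is the defect of the first followed by a base change of the defect of the second. So $\D$ is a bicomplete double Segal space. Let $T$ be the class of pullback squares.

\begin{corollary}\label{cor:corr}
The stratified space $\Q(\D,T)$ is the nerve of the $2$-category $\Span_2(\D,T)$. Its morphisms are the spans with left leg in $H$ and right leg in $V$, and its $2$-morphisms are the maps of spans that lie in $\Adm$. Functors from it to a $2$-category $\mathcal E$ correspond to maps $\D\to\Cube(\mathcal E)\op$ that send pullback squares to squares with invertible $2$-morphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nerve} and Corollary~\ref{cor:main}, it suffices to show that pullback squares are cartesian in $\D$. We first check the lifting properties in $\Sq(\C)$. For $(1,2)$ and $(2,1)$, they say that a pullback square is a cartesian morphism for the target functor $\Fun([1],\C)\to\C$, which is standard.

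For $(2,2)$, consider a morphism $X\to X'$ in $\Fun([2],\C)$ whose restriction to $\{1,2\}$ is a pullback square. We must show that it is cartesian for restriction to $\Lambda^2_2$. For any $W\colon[2]\to\C$, each fibre of
\[
\Hom(W,X)\to\Hom(W|_{\Lambda^2_2},X|_{\Lambda^2_2})
\]
is a space of paths between two points of $\Hom_{/X(2)}(W(0),X(1))$. The pullback property identifies this mapping space with $\Hom_{/X'(2)}(W(0),X'(1))$. So the fibres for $X$ and for $X'$ agree, as required.

It remains to see that the fillers lie in $\D$. For $(1,2)$, the new square has the same defect as the given composite square. Its top side is this defect followed by a base change of its bottom side, so it lies in $H$. The case $(2,1)$ is symmetric. For $(2,2)$, all arrows are given and exactly one square is new. Its horizontal neighbour and its composite with that neighbour have defects in $\Adm$. Hence its own defect lies in $\Adm$ by cancellation.
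\end{proof}

Corollary~\ref{cor:corr} is the universal property that Gaitsgory and Rozenblyum \cite[III.7, 2.1.3]{GR} prove for their $2$-category of correspondences, up to conventions on the direction of $2$-morphisms. The two $2$-categories therefore agree. Their theorem and the span-squares adjunction of \cite{RS} are thus both instances of Theorem~\ref{thm:main}, for $(n,d)=(2,2)$ and $(n,d)=(2,1)$ respectively.

\end{document}
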